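\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\bar{\Omega}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}

\title[Self-Similar Blowup for the Viscous gCLM Equation]{A Short Proof of Self-Similar Blowup for the Viscous Generalized Constantin-Lax-Majda Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Chen proved that the generalized Constantin-Lax-Majda equation
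\[
\om_t + a u \om_x = u_x \om + \nu \om_{xx}, \quad u_x = H\om,
\]
develops a self-similar singularity from $C_c^\infty(\R)$ data when $a$ is close to $\frac12$ and $0\le \nu\le 1$. We give a short, self-contained proof. It rests on one inequality: near the explicit profile for $a=\frac12$, the inviscid rescaled flow contracts the distance between any two solutions in a weighted $L^2$ norm. The viscous term enters as a decaying force, and higher norms only have to be bounded. This one inequality yields stability, convergence to a self-similar profile, and local uniqueness of that profile.
\end{abstract}

\maketitle

\section{Introduction}

The model of Constantin, Lax and Majda \cite{CLM} is a scalar analogue of vortex stretching in the 3D Euler equations. A transport term was added to it by De Gregorio \cite{DG}, and was given a variable strength $a$ by Okamoto, Sakajo and Wunsch \cite{OSW}. With viscosity $\nu\ge0$ (see \cite{Schochet,Wunsch}), one arrives at the generalized Constantin-Lax-Majda equation (gCLM)
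\begin{equation}\label{eq:gclm}
\om_t + a u \om_x = u_x \om + \nu \om_{xx}, \qquad u_x = H\om, \qquad u(0,t)=0 ,
\end{equation}
where $x\in\R$ and $Hf(x)=\frac1\pi\, \mathrm{p.v.}\!\int \frac{f(y)}{x-y}\,dy$. For $a>0$, both transport and viscosity act against the stretching term. Chen \cite[Theorem 1.1]{Chen} showed that self-similar blowup occurs nevertheless if $a$ is near $\frac12$. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Previous works}
We begin with $\nu=0$. Blowup was found in \cite{CLM} for $a=0$ and in \cite{CC} for $a<0$. Elgindi and Jeong \cite{EJ} obtained smooth self-similar profiles for small $|a|$. Stable self-similar blowup in that range is due to Elgindi, Ghoul and Masmoudi \cite{EGM} and to Chen, Hou and Huang \cite{CHH}; the latter paper also treats $a=1$ with computer assistance. The explicit profile for $a=\frac12$ was discovered in \cite{Chen} and, independently, in \cite{LSS}. Huang, Qin, Wang and Wei \cite{HQWW} constructed profiles for all $a\le1$ by a fixed-point method. Starting from these, Huang and Li \cite{HL} recently obtained asymptotically self-similar blowup from $C_c^\infty$ data for all $a\le 1$, using semigroup theory and a shooting argument. Their theorem concerns the inviscid equation.

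For $\nu>0$, Schochet \cite{Schochet} found explicit singular solutions when $a=0$. Exact solutions for other dissipative operators are given in \cite{ALSS}. The computations in \cite{LSSA} indicate that blowup with asymptotically negligible viscosity occurs for $a_d<a\le1$, where $a_d\approx0.386$. For $\nu>0$ and $a$ near $\frac12$, the only earlier proof we know is the one in \cite{Chen}. That paper also contains global well-posedness results, which are independent of the blowup theorem and are not discussed here.

\subsection{Scaling and the size of the dissipation}
For a function of the form $(T-t)^{-1}W(x/(T-t)^\beta)$, the inviscid terms of \eqref{eq:gclm} have size $(T-t)^{-2}$, while $\om_{xx}$ has size $(T-t)^{-1-2\beta}$. Viscosity is therefore of lower order when $\beta<\frac12$. The explicit profile for $a=\frac12$ has $\beta=\frac13$, and this observation is the starting point of \cite{Chen}.

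\subsection{Main result}
We prove Chen's theorem in the following form, which spells out the sense in which the singularity is self-similar.

\begin{thm}[Self-similar blowup for $a$ close to $\frac12$]\label{thm:main}
There exist $\delta>0$ and an odd $\om_0\in C_c^\infty(\R)$ with the following property. If $|a-\frac12|<\delta$ and $0\le\nu\le1$, then the solution of \eqref{eq:gclm} with initial data $\om_0$ has a finite lifespan $T$, and for some $\ell>0$,
\begin{equation}\label{eq:main}
(T-t)\,\om\big(\ell\,(T-t)^\beta x,\,t\big)\longrightarrow W(x)\quad\text{in } H^3(\R)\quad\text{as } t\uparrow T .
\end{equation}
The profile $W\in H^4(\R)$ is odd and nonzero, and $\beta=\frac13+O(|a-\frac12|)$. Both depend only on $a$, and $(T-t)^{-1}W(x/(T-t)^\beta)$ is an exact solution of \eqref{eq:gclm} with $\nu=0$.
\end{thm}

\begin{remark}
The proof in \cite{Chen} estimates the perturbation of the profile in a weighted $L^2$ norm and in a weighted $H^4$ norm, and couples the two into a nonlinear energy inequality. Convergence is then derived from a second energy, built from weighted $L^2$ and $H^3$ norms of the time derivative. We keep the profile, the rescaling and the normalization of \cite{Chen}. We also keep its treatment of the nonlocal terms in $L^2$ by a cancellation and Hardy's inequality, which comes from \cite{CHH}. The rest is replaced by three observations.
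\begin{enumerate}
\item The weight $(1+x^{-2})^2$, used near $a=0$ in \cite{EGM,CHH}, also works at $a=\frac12$, where it gives the damping coefficient in the closed form \eqref{eq:damp}. The resulting estimate holds for the difference of \emph{any two} functions near the profile. Comparing a solution with the profile gives stability, and comparing it with its own time translate gives convergence. No second energy is needed.
\item The viscous term need not be integrated by parts against the singular weight. It is a force with an exponentially small coefficient, controlled by the $H^4$ norm.
\item Smallness of derivatives follows by interpolation. At higher order we therefore need only a bound on the full solution, and this requires no weight on the derivatives and no cancellation in the Hilbert transform.
\end{enumerate}
Pairing a bound in a strong norm with a contraction in a weak norm is a classical device in the local theory of quasilinear hyperbolic systems \cite[Chapter 2]{Majda}. Here it is used for all rescaled times.
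\end{remark}

\subsection{Organization of the paper}
Theorem \ref{thm:main} is proved in Section \ref{sec:blowup}. The Appendix contains the proofs of two standard ingredients: some properties of the Hilbert transform, and local well-posedness.

\vspace{0.1in}
\paragraph{\bf Notations}
Functions are real valued, integrals are over $\R$, and $\|\cdot\|$ is the $L^2$ norm. We set
\[
\vp=(1+x^{-2})^2,\qquad \la f,g\ra_\vp=\int fg\,\vp ,\qquad \|f\|_\vp=\|(1+x^{-2})f\| .
\]
Note that $\|f\|$, $\|f/x\|$ and $\|f/x^2\|$ are all at most $\|f\|_\vp$. In Section \ref{sec:blowup}, the constants $C$ and those implied by $\les$ and $O(\cdot)$ are absolute. In particular they do not depend on the small parameters $\e,\delta\le1$.

\section{Finite time blowup for $a$ close to $1/2$}\label{sec:blowup}

To a function $\Om$ we associate the velocities
\[
U(x)=\int_0^x H\Om ,\qquad V(x)=U(x)-xU_x(0).
\]
Bars and indices on $\Om$ carry over to $U$ and $V$. Let $p=(1+x^2)^{-1}$. The profile of \cite{Chen,LSS} is $\bOm=p_x$. Since $Hp=xp$, we have
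\begin{equation}\label{eq:profile}
\bOm=-2xp^2,\qquad \bOm_x=2p^2(3-4p),\qquad \bar U=xp,\qquad \bar U_x=2p^2-p .
\end{equation}
The identity $(\frac18+\frac p2)(3-4p)=\frac38+p-2p^2$ shows that
\begin{equation}\label{eq:steady}
\big(\tfrac18x+\tfrac12\bar U\big)\bOm_x=\big(-\tfrac38+\bar U_x\big)\bOm .
\end{equation}

\subsection{Dynamic rescaling formulation}
Let $\om_0$ be odd and in the Schwartz class $\cS$, and let $\om\in C^1([0,T);\cS)$ be the maximal solution given by Proposition \ref{prop:lwp}. As in \cite{MPSS,CHH,Chen}, put
\begin{equation}\label{eq:rescale}
\Om(x,\tau)=C_\om(\tau)\,\om\big(C_l(\tau)x,\,t(\tau)\big),\qquad
\dot t=C_\om,\quad \dot C_\om=c_\om C_\om,\quad \dot C_l=-c_lC_l ,
\end{equation}
where the dot is $d/d\tau$. With $\sigma=\nu C_\om C_l^{-2}$, equation \eqref{eq:gclm} becomes
\begin{equation}\label{eq:dyn}
\Om_\tau+(c_lx+aU)\Om_x=(c_\om+U_x)\Om+\sigma\Om_{xx},\qquad \dot\sigma=(c_\om+2c_l)\sigma .
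\end{equation}

\subsection{Normalization and approximate steady state}
We choose
\begin{equation}\label{eq:normal}
c_l=\tfrac58-aU_x(0),\qquad c_\om=\tfrac58-U_x(0)+\tfrac12\sigma\,\Om_{xxx}(0).
\end{equation}
Here $U_x(0)=C_\om u_x(0,t)$ and $\sigma\Om_{xxx}(0)=\nu C_\om^2C_l\,\om_{xxx}(0,t)$. Thus \eqref{eq:rescale} is an ODE with $C^1$ right-hand side for $(t,C_\om,C_l)\in[0,T)\times(0,\infty)^2$. We solve it from $t(0)=0$, $C_l(0)=1$ and a given $C_\om(0)>0$, on its maximal interval $[0,\tau_*)$. Then $\Om\in C^1([0,\tau_*);\cS)$ is odd, and \eqref{eq:dyn} reads
\begin{equation}\label{eq:NR}
\Om_\tau=N(\Om)+\sigma R(\Om),
\end{equation}
where
\[
N(\Om)=\big(\tfrac58+V_x\big)\Om-\big(\tfrac58x+aV\big)\Om_x,\qquad R(\Om)=\Om_{xx}+\tfrac12\Om_{xxx}(0)\,\Om .
\]
Differentiating \eqref{eq:NR} at $x=0$ gives $\frac{d}{d\tau}\Om_x(0)=\frac12\sigma\Om_{xxx}(0)(\Om_x(0)+2)$. Hence the condition $\Om_x(0)=-2=\bOm_x(0)$ is preserved, and we impose it on the initial data. It makes the derivative of $R(\Om)$ vanish at $0$, so Lemma \ref{lem:H}(a) gives
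\begin{equation}\label{eq:R}
\|R(\Om)\|_\vp\les\|R(\Om)\|_{H^2}\les\|\Om\|_{H^4}\big(1+\|\Om\|_{H^4}\big).
\end{equation}
By \eqref{eq:steady}, $N(\bOm)=(\frac12-a)\bar V\bOm_x$. Since $\bar V\vp^{1/2}=-x$, it follows that
\begin{equation}\label{eq:error}
\|N(\bOm)\|_\vp\les|a-\tfrac12| .
\end{equation}

We use a strong norm and an intermediate norm,
\[
\|f\|_X=\|f\|_{H^4}+\|x^2f\|,\qquad \|f\|_Y=\|f\|_{H^3}+\|f_{xxx}\|_\infty+\|xf_x\| ,
\]
and note that $\bOm\in X$. They are related by
\begin{equation}\label{eq:interp}
\|f\|_Y\les\|f\|^{1/8}\,\|f\|_X^{7/8}.
\end{equation}
This follows from $\|f\|_{H^k}\les\|f\|^{1-k/4}\|f\|_{H^4}^{k/4}$ for $k=2,3$, together with $\|f_{xxx}\|_\infty^2\le\|f_{xxx}\|\,\|f_{xxxx}\|$ and $\|xf_x\|^2=\|f\|^2-\int x^2ff_{xx}$.

For a small absolute constant $\e$, to be fixed below, let
\[
B=\big\{\Om\in X:\ \Om\text{ is odd},\ \ \Om_x(0)=-2,\ \ \|\Om-\bOm\|_Y\le\e\big\}.
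\]
\emph{From now on we assume $|a-\frac12|\le\e$.} Since $\|Hg\|_\infty\les\|g\|_{H^1}$, for $\Om\in B$ and $0\le\sigma\le\e$ we have
\begin{equation}\label{eq:close}
|\Om-\bOm|+|U_x-\bar U_x|+\Big|\frac{U-\bar U}{x}\Big|\les\e,\qquad c_l=\tfrac18+O(\e),\qquad c_\om=-\tfrac38+O(\e).
\end{equation}

\subsection{Contraction estimate}
The following inequality is the core of the proof.

\begin{lem}\label{lem:contract}
If $\e$ is small enough, then for all $\Om_1,\Om_2\in B$,
\[
\big\la N(\Om_1)-N(\Om_2),\,\Om_1-\Om_2\big\ra_\vp\le-\tfrac15\,\|\Om_1-\Om_2\|_\vp^2 .
\]
\end{lem}

\begin{proof}
Let $f=\Om_1-\Om_2$ and $v=V_1-V_2$. Then $f=O(|x|^3)$ near $0$, and Lemma \ref{lem:H} applies to $f$ and $v$. Write
\[
N(\Om_1)-N(\Om_2)=\underbrace{\big(\tfrac58+V_{1,x}\big)f-\big(\tfrac58x+aV_1\big)f_x}_{I}
+\underbrace{v_x\bOm-\tfrac12v\,\bOm_x}_{II}+\underbrace{v_xg-vh}_{III},
\]
where $g=\Om_2-\bOm$ and $h=a\Om_{2,x}-\frac12\bOm_x$.

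For $I$, we integrate by parts and use $\vp_x/\vp=-4p/x$. This gives $\la I,f\ra_\vp=\int Df^2\vp$ with
\[
D=\tfrac{15}{16}+\big(1+\tfrac a2\big)V_{1,x}-2p\Big(\tfrac58+a\frac{V_1}{x}\Big).
\]
By \eqref{eq:close} we may replace $a$, $V_{1,x}$, $V_1/x$ by $\frac12$, $2p^2-p-1$, $p-1$, with an error $O(\e)$. Hence
\begin{equation}\label{eq:damp}
D=-\tfrac5{16}-\tfrac32\,p(1-p)+O(\e).
\end{equation}
Since $p(1-p)\vp=x^{-2}$, we obtain
\[
\la I,f\ra_\vp\le\big(-\tfrac5{16}+C\e\big)\|f\|_\vp^2-\tfrac32\|f/x\|^2 .
\]

For $II$, we have $\bOm\vp=-2x^{-3}$, so $\la v_x\bOm,f\ra_\vp=0$ by Lemma \ref{lem:H}(b). Moreover $\frac12|\bOm_x|\vp^{1/2}=p\,|3-4p|\,x^{-2}\le x^{-2}$, because $0<p\le1$. Using Lemma \ref{lem:H}(b) again,
\[
\la II,f\ra_\vp\le\|v/x^2\|\,\|f\|_\vp\le\tfrac23\|f/x\|\,\|f\|_\vp\le\tfrac32\|f/x\|^2+\tfrac2{27}\|f\|_\vp^2 .
\]

For $III$, the definition of $B$ gives $\|g\|+\|g\|_\infty+\|h\|_\infty+\|xh\|\les\e$. Recall that $v_x=Hf-Hf(0)$. By Lemma \ref{lem:H}(b) and (c),
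\begin{align*}
\|III/x^2\|&\le\|v_x/x^2\|\,\|g\|_\infty+\|v/x^2\|\,\|h\|_\infty\les\e\|f\|_\vp,\\
\|III\|&\le\|f\|\,\|g\|_\infty+|Hf(0)|\,\|g\|+\|v/x\|_\infty\|xh\|\les\e\|f\|_\vp .
\end{align*}
Thus $\la III,f\ra_\vp\les\e\|f\|_\vp^2$. We add the three bounds and note that $\frac5{16}-\frac2{27}>\frac15$.
\end{proof}

\subsection{Bound in the strong norm}
The next estimate concerns $\Om$ itself, and the bound it gives need not be small.

\begin{lem}\label{lem:bound}
If $\e$ is small enough, there is an absolute constant $M$ with the following property. Suppose that $\|\Om(0)-\bOm\|_X\le1$, and that $\Om(\tau)\in B$ and $\sigma(\tau)\le\e$ on $[0,\tau_1)$. Then $\|\Om(\tau)\|_X\le M$ on $[0,\tau_1)$.
\end{lem}

\begin{proof}
Let $F=\partial_x^4\Om$. Differentiating \eqref{eq:dyn} four times gives
\[
F_\tau+(c_lx+aU)F_x=\big(c_\om-4c_l+(1-4a)U_x\big)F+\Om\,HF+\sigma F_{xx}+E ,
\]
where $E$ is a linear combination of the products $(\partial_x^jH\Om)(\partial_x^{4-j}\Om)$, $j=1,2,3$. In each product one factor carries at most two derivatives, and we put that factor in $L^\infty$. This gives $\|E\|\les\|\Om\|_{H^3}^2\les1$. Therefore
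\[
\frac12\frac d{d\tau}\|F\|^2\le\int\Big(c_\om-\tfrac72c_l+\big(1-\tfrac72a\big)U_x+\|\Om\|_\infty\Big)F^2+C\|F\| .
\]
By \eqref{eq:profile}, $\bar U_x\ge-\frac18$ and $\|\bOm\|_\infty=\frac{3\sqrt3}8<\frac{21}{32}$. So, by \eqref{eq:close}, the coefficient of $F^2$ is at most
\[
-\tfrac38-\tfrac7{16}+\tfrac3{32}+\tfrac{21}{32}+C\e=-\tfrac1{16}+C\e .
\]

Next let $G=x^2\Om$. Multiplying \eqref{eq:dyn} by $x^4\Om$ and integrating by parts, we get
\[
\frac12\frac d{d\tau}\|G\|^2\le\int\Big(c_\om+\tfrac52c_l+\big(1+\tfrac a2\big)U_x+2a\frac Ux\Big)G^2+6\sigma\|x\Om\|^2 .
\]
Since $\bar U_x\le\bar U/x\le x^{-2}$, the coefficient of $G^2$ is at most $-\frac1{16}+C\e+\frac94x^{-2}$. In addition, $\int x^{-2}G^2=\|x\Om\|^2\le\|\Om\|\,\|G\|\les\|G\|$.

For small $\e$, both $y=\|F\|$ and $y=\|G\|$ thus satisfy $\frac12\frac d{d\tau}y^2\le-\frac1{32}y^2+Cy$. Hence $y\le\max(y(0),32C)\les1$. Together with $\|\Om\|\les1$, this proves the lemma.
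\end{proof}

\subsection{Nonlinear stability}
Fix $\e$ so small that Lemmas \ref{lem:contract} and \ref{lem:bound} hold and that \eqref{eq:close} implies $c_\om+2c_l\le-\frac1{10}$.

\begin{prop}\label{prop:stab}
There is $\delta>0$ with the following property. Suppose that $|a-\frac12|<\delta$, that $\sigma(0)\le\delta$, and that $\Om(0)\in\cS$ is odd with $\Om_x(0,0)=-2$ and $\|\Om(0)-\bOm\|_X\le\delta$. Then $\tau_*=\infty$, and for all $\tau\ge0$,
\begin{equation}\label{eq:stab}
\Om(\tau)\in B,\qquad\|\Om(\tau)\|_X\le M,\qquad\sigma(\tau)\le\delta e^{-\tau/10}.
\end{equation}
\end{prop}

\begin{proof}
Put $f=\Om-\bOm$, and let $[0,\tau_1)\subset[0,\tau_*)$ be the largest interval on which $\|f\|_Y<\e$ and $\sigma<\e$. It is nonempty if $\delta$ is small. On this interval \eqref{eq:stab} holds, by Lemma \ref{lem:bound} and the equation for $\sigma$. We have
\[
f_\tau=\big(N(\Om)-N(\bOm)\big)+N(\bOm)+\sigma R(\Om),
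\]
so Lemma \ref{lem:contract}, \eqref{eq:R} and \eqref{eq:error} give
\[
\frac12\frac d{d\tau}\|f\|_\vp^2\le-\frac15\|f\|_\vp^2+C\delta\,\|f\|_\vp .
\]
Since $\|f(0)\|_\vp\les\delta$ by Lemma \ref{lem:H}(a), we get $\|f\|_\vp\les\delta$. Then \eqref{eq:interp} gives $\|f\|_Y\les\delta^{1/8}$. For small $\delta$ we thus have $\|f\|_Y\le\e/2$ and $\sigma\le\e/2$ on $[0,\tau_1)$. By continuity, $\tau_1=\tau_*$.

Suppose that $\tau_*<\infty$. As $c_l$ and $c_\om$ are bounded, $C_l$ and $C_\om$ stay in a compact subset of $(0,\infty)$. So $t(\tau)$ increases to a finite limit $t_*$, and $\|\om(t)\|_{H^2}$ is bounded on $[0,t_*)$. Proposition \ref{prop:lwp} gives $t_*<T$. The solution of the ODE \eqref{eq:rescale} then continues past $\tau_*$, a contradiction.
\end{proof}

We can now choose the initial data. Let $\chi\in C_c^\infty$ be even and equal to $1$ near $0$. Take $r$ so large that $\|\chi(\cdot/r)\bOm-\bOm\|_X\le\delta$, and set
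\[
\om_0=\delta^{-1}\chi(\cdot/r)\,\bOm\in C_c^\infty(\R),\qquad C_\om(0)=\delta .
\]
Then $\Om(0)=\chi(\cdot/r)\bOm$ and $\sigma(0)=\nu\delta$. Hence Proposition \ref{prop:stab} applies whenever $|a-\frac12|<\delta$ and $0\le\nu\le1$.

\subsection{Convergence to the self-similar solution}
For $s>0$, let $f(\tau)=\Om(\tau+s)-\Om(\tau)$. By \eqref{eq:NR}, Lemma \ref{lem:contract}, \eqref{eq:R} and \eqref{eq:stab},
\[
\frac12\frac d{d\tau}\|f\|_\vp^2\le-\frac15\|f\|_\vp^2+Ce^{-\tau/10}\|f\|_\vp,\qquad\|f(0)\|_\vp\les1 .
\]
Gronwall's inequality gives $\|f(\tau)\|_\vp\les e^{-\tau/10}$, uniformly in $s$. By \eqref{eq:interp} and the bound in $X$, $\Om(\tau)$ is Cauchy in $Y$. Its limit $\Om_\infty$ lies in $X$ by weak compactness, hence in $B$, and
\begin{equation}\label{eq:conv}
\|\Om(\tau)-\Om_\infty\|_Y\les e^{-\tau/80}.
\end{equation}

We next identify the limit. The map $N:Y\to L^2$ is continuous, because $\|V_x\|_\infty+\|V/x\|_\infty\les\|\Om\|_{H^1}$. So $\Om_\tau\to N(\Om_\infty)$ in $L^2$. Since $\Om(\tau)$ converges, this forces $N(\Om_\infty)=0$. By Lemma \ref{lem:contract}, $N$ has no other zero in $B$, so $\Om_\infty$ depends only on $a$. The same lemma and \eqref{eq:error} give $\|\Om_\infty-\bOm\|_\vp\les|a-\frac12|$. By Lemma \ref{lem:H}(c), $H\Om_\infty(0)=1+O(|a-\frac12|)$. Define
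\[
\kappa=H\Om_\infty(0)-\tfrac58,\qquad\beta=\frac{\frac58-aH\Om_\infty(0)}{\kappa},\qquad W=\frac{\Om_\infty}{\kappa}.
\]
Then $\kappa=\frac38+O(|a-\frac12|)>0$, $\beta=\frac13+O(|a-\frac12|)$ and $W_x(0)\ne0$. Dividing $N(\Om_\infty)=0$ by $\kappa^2$ gives
\[
W+\Big(\beta x+a\int_0^xHW\Big)W_x=W\,HW .
\]
This is the condition for $(T-t)^{-1}W(x/(T-t)^\beta)$ to solve \eqref{eq:gclm} with $\nu=0$.

It remains to return to the original variables. By \eqref{eq:normal}, \eqref{eq:stab} and \eqref{eq:conv}, $c_\om\to-\kappa$ and $c_l\to\beta\kappa$ exponentially fast. Hence $e^{\kappa\tau}C_\om$ and $e^{\beta\kappa\tau}C_l$ have finite positive limits. It follows that $T_*=\int_0^\infty C_\om\,d\tau$ is finite and that, as $\tau\to\infty$,
\[
\frac{T_*-t}{C_\om}\to\frac1\kappa,\qquad\frac{C_l}{(T_*-t)^\beta}\to\ell\quad\text{for some }\ell>0 .
\]
Since dilations act continuously on $H^3$,
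\[
(T_*-t)\,\om\big(\ell(T_*-t)^\beta x,\,t\big)=\frac{T_*-t}{C_\om}\;\Om\Big(\frac{\ell(T_*-t)^\beta}{C_l}\,x,\ \tau\Big)\longrightarrow W\quad\text{in }H^3 .
\]
In particular $\|\om(t)\|_\infty\to\infty$ as $t\uparrow T_*$, so $T_*=T$. This proves \eqref{eq:main} and Theorem \ref{thm:main}.\qed

\appendix
\section{}

\subsection{Properties of the Hilbert transform}
Versions of the following facts appear in \cite{CHH,EGM,Chen}. We use Hardy's inequality \cite{HLP}: if $g$ is locally absolutely continuous and $g(0)=0$, then
\begin{equation}\label{eq:hardy}
\|g/x\|\le2\|g_x\|,\qquad\|g/x^2\|\le\tfrac23\|g_x/x\| .
\end{equation}

\begin{lem}\label{lem:H}
Let $f\in H^2$ be odd with $f_x(0)=0$, and let $v(x)=\int_0^x\big(Hf(y)-Hf(0)\big)dy$. Then
\begin{itemize}
\item[(a)] $\|f\|_\vp\les\|f\|_{H^2}$;
\item[(b)] $\int v_xf\,x^{-3}=0$, \quad $\|v_x/x^2\|=\|f/x^2\|$, \quad $\|v/x^2\|\le\frac23\|f/x\|$;
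\item[(c)] $|Hf(0)|+\|v/x\|_\infty\les\|f\|_\vp$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply \eqref{eq:hardy} to $f$ and then to $f_x$.

For (b), the identity $\frac1{x-y}=\frac x{y(x-y)}-\frac1y$ gives $Hg=xH(g/x)-\frac1\pi\int g/x$ whenever $g$ and $g/x$ are in $L^2$. We take $g=f$ and then $g=f/x$. Since $Hf(0)=-\frac1\pi\int f/x$, and $\int f/x^2=0$ by oddness,
\[
v_x=xH(f/x)=x^2H(f/x^2).
\]
As $H$ is an isometry of $L^2$, we get $\|v_x/x^k\|=\|f/x^k\|$ for $k=1,2$, and \eqref{eq:hardy} gives the bound on $v/x^2$. Also, $\int v_xf\,x^{-3}$ equals both $\int H(f/x)\,(f/x^2)$ and $\int H(f/x^2)\,(f/x)$. These two integrals are opposite because $H$ is antisymmetric, so they vanish.

For (c), the Cauchy-Schwarz inequality gives $\pi|Hf(0)|\le\|x/(1+x^2)\|\,\|f\|_\vp$, as well as
\[
|v(x)|\le|x|^{3/2}\|f/x\|,\qquad|v(x)|\le|x|^{1/2}\|f\|+|x|\,|Hf(0)| .
\]
We use the first bound for $|x|\le1$ and the second for $|x|\ge1$.
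\end{proof}

\subsection{Local well-posedness}
The next result is standard; see \cite{OSW,Wunsch} for the periodic case. We include the argument for the class used above.

\begin{prop}\label{prop:lwp}
Let $a\in\R$ and $\nu\ge0$, and let $\om_0\in\cS$ be odd. Then \eqref{eq:gclm} has a unique maximal odd solution $\om\in C^1([0,T);\cS)$. If $T<\infty$, then $\|\om(t)\|_{H^2}$ is unbounded on $[0,T)$.
\end{prop}

\begin{proof}
Set $\om^0=\om_0$ and $u^n=\int_0^xH\om^n$, and let $\om^{n+1}$ solve the linear equation
\[
\om^{n+1}_t+au^n\om^{n+1}_x=u^n_x\,\om^{n+1}+\nu\om^{n+1}_{xx},\qquad\om^{n+1}(0)=\om_0 .
\]
If $\om^n(t)\in\cS$ is odd, then $u^n(t)$ lies in every $H^k$, since $|\widehat{u^n}|=|\widehat{\om^n}|/|\xi|$. So the coefficients are smooth and bounded, and $\om^{n+1}$ is again odd and continuous in time with values in $\cS$. Integration by parts and the Gagliardo-Nirenberg inequalities give, for $k\ge2$,
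\begin{align*}
\tfrac d{dt}\|\om^{n+1}\|_{H^k}&\le C(k,a)\big(\|\om^n\|_{H^2}\|\om^{n+1}\|_{H^k}+\|\om^n\|_{H^k}\|\om^{n+1}\|_{H^2}\big),\\
\tfrac d{dt}\|(1+x^2)^k\om^{n+1}\|&\le C(k,a,\nu)\big(1+\|\om^n\|_{H^2}\big)\|(1+x^2)^k\om^{n+1}\| .
\end{align*}
By the case $k=2$ and induction on $n$, we have $\|\om^n\|_{H^2}\le2\|\om_0\|_{H^2}$ on an interval $[0,t_0]$, where $t_0$ depends only on $a$ and an upper bound for $\|\om_0\|_{H^2}$. On this interval the two inequalities are linear, so they bound all the norms above uniformly in $n$. These norms generate the topology of $\cS$.

Let $d_n=\|\om^{n+1}-\om^n\|$. By \eqref{eq:hardy}, $\|(u^n-u^{n-1})\om^n_x\|\le2d_{n-1}\|x\om^n_x\|_\infty$. The $L^2$ estimate for the difference therefore gives $d_n'\le K(d_n+d_{n-1})$, with $d_n(0)=0$ and $K$ independent of $n$. Hence $\sum_n\sup_{[0,t_0]}d_n<\infty$. The iterates converge in $C([0,t_0];L^2)$, and by interpolation in $C([0,t_0];\cS)$. The limit solves \eqref{eq:gclm}, so it is $C^1$ in time. The same difference estimate gives uniqueness, and the dependence of $t_0$ on the data gives the last assertion.
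\end{proof}

\begin{thebibliography}{99}

\bibitem{ALSS}
D.~M. Ambrose, P.~M. Lushnikov, M.~Siegel, and D.~A. Silantyev.
Global existence and singularity formation for the generalized Constantin-Lax-Majda equation with dissipation: the real line vs.\ periodic domains.
{\em Nonlinearity}, 37, 2024. arXiv:2207.07548.

\bibitem{CC}
A.~Castro and D.~C\'ordoba.
Infinite energy solutions of the surface quasi-geostrophic equation.
{\em Adv. Math.}, 225(4):1820--1829, 2010.

\bibitem{Chen}
J.~Chen.
Singularity formation and global well-posedness for the generalized Constantin-Lax-Majda equation with dissipation.
{\em Nonlinearity}, 33:2502--2532, 2020. arXiv:1908.09385.

\bibitem{CHH}
J.~Chen, T.~Y. Hou, and D.~Huang.
On the finite time blowup of the De Gregorio model for the 3D Euler equations.
{\em Comm. Pure Appl. Math.}, 74, 2021. arXiv:1905.06387.

\bibitem{CLM}
P.~Constantin, P.~D. Lax, and A.~Majda.
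A simple one-dimensional model for the three-dimensional vorticity equation.
{\em Comm. Pure Appl. Math.}, 38(6):715--724, 1985.

\bibitem{DG}
S.~De~Gregorio.
On a one-dimensional model for the three-dimensional vorticity equation.
{\em J. Stat. Phys.}, 59(5-6):1251--1263, 1990.

\bibitem{EGM}
T.~M. Elgindi, T.-E. Ghoul, and N.~Masmoudi.
Stable self-similar blow-up for a family of nonlocal transport equations.
{\em Anal. PDE}, 14, 2021. arXiv:1906.05811.

\bibitem{EJ}
T.~M. Elgindi and I.-J. Jeong.
On the effects of advection and vortex stretching.
{\em Arch. Ration. Mech. Anal.}, 235, 2020. arXiv:1701.04050.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
{\em Inequalities}. Cambridge University Press, 1952.

\bibitem{HL}
D.~Huang and X.~Li.
Asymptotically self-similar finite-time blowups of the generalized Constantin-Lax-Majda model and the 1D Hou-Luo model.
arXiv:2611.37084, 2026.

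\bibitem{HQWW}
D.~Huang, X.~Qin, X.~Wang, and D.~Wei.
Self-similar finite-time blowups with smooth profiles of the generalized Constantin-Lax-Majda model.
{\em Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2305.05895.

\bibitem{LSSA}
P.~M. Lushnikov, M.~Siegel, D.~A. Silantyev, and D.~M. Ambrose.
First- and second-order phase transitions in the collapsing dynamics of the generalized Constantin-Lax-Majda equation with viscous dissipation.
arXiv:2612.00672, 2026.

\bibitem{LSS}
P.~M. Lushnikov, D.~A. Silantyev, and M.~Siegel.
Collapse versus blow-up and global existence in the generalized Constantin-Lax-Majda equation.
{\em J. Nonlinear Sci.}, 31, 2021. arXiv:2010.01201.

\bibitem{Majda}
A.~Majda.
{\em Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{MPSS}
D.~W. McLaughlin, G.~C. Papanicolaou, C.~Sulem, and P.~L. Sulem.
Focusing singularity of the cubic Schr\"odinger equation.
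{\em Phys. Rev. A}, 34(2):1200, 1986.

\bibitem{OSW}
H.~Okamoto, T.~Sakajo, and M.~Wunsch.
On a generalization of the Constantin-Lax-Majda equation.
{\em Nonlinearity}, 21(10):2447--2461, 2008.

\bibitem{Schochet}
S.~Schochet.
Explicit solutions of the viscous model vorticity equation.
{\em Comm. Pure Appl. Math.}, 39(4):531--537, 1986.

\bibitem{Wunsch}
M.~Wunsch.
The generalized Constantin-Lax-Majda equation revisited.
{\em Commun. Math. Sci.}, 9(3):929--936, 2011.

\end{thebibliography}

\end{document}
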